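\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\I{{\mathcal I}}
\def\Bk{{\mathcal B}}
\def\q{{\mathfrak q}}
\def\p{{\mathfrak p}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Division formulas with sharp degree estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a global Brian\c con-Skoda-Huneke theorem on Cohen-Macaulay affine varieties whose degree estimate has the same leading term as the optimal effective Nullstellensatz. The solution is given by an integral formula, and the Brian\c con-Skoda exponent is bounded explicitly in terms of the dimension and the degree. On an arbitrary reduced variety of pure dimension $n\ge2$ with projective closure $X$ we obtain the estimate $\deg\Phi+d^n\deg X+O(d^{n-1})$.
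\end{abstract}

\maketitle

\section{Introduction}

In this paper we sharpen the degree estimates in the global Brian\c con-Skoda-Huneke theorem, and we give a division formula that realizes the sharper estimates. Let $V\subset\C^N$ be a reduced algebraic variety of pure dimension $n\ge1$, let $X$ be its closure in $\Pk^N$, and let $D=\deg X$. Given polynomials $F_1,\ldots,F_m$ of degree at most $d$, where $d\ge1$, and a polynomial $\Phi$, we look for a solution of low degree to
\begin{equation}\label{div}
F_1Q_1+\cdots+F_mQ_m=\Phi\quad\text{on } V.
\end{equation}

Let $f_j$ be the $d$-homogenization of $F_j$. Let $c_\infty$ be the largest codimension in $X$ of a distinguished variety of the ideal sheaf $(f_1,\ldots,f_m)$ that lies in $X_\infty=X\setminus V$. If there is none, we put $c_\infty=-\infty$ and $d^{c_\infty}=0$. Set
$$
\mu=\min(m,n),\qquad \nu=\min(m,n+1),\qquad \rho_0=(d-1)\nu+\reg X,
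$$
where $\reg X$ is the regularity of the homogeneous ideal $J_X$ of $X$. Then $c_\infty\le\mu$. We write $u\lesssim v$ if $u\le Cv$ locally on $V$.

Andersson and Wulcan, \cite[Theorem~A]{AW3}, proved that there is a number $\mu_1$, depending only on $V$, such that if $|\Phi|\lesssim|F|^{\mu+\mu_1}$, then \eqref{div} has a solution with
\begin{equation}\label{aw}
\deg F_jQ_j\le\max\big(\deg\Phi+(\mu+\mu_1)d^{c_\infty}D,\ \rho_0\big).
\end{equation}
For smooth $V$ one can take $\mu_1=0$ at the price of an additive constant. This extends results of Hickel, \cite{Hi}, and Ein-Lazarsfeld, \cite{EL}. Andersson and Nilsson, \cite[Theorem~1.1]{AN}, represented such solutions by an integral formula, for irreducible $X$ and with $\rho_0+\nu-1$ in place of $\rho_0$.

The factor $\mu+\mu_1$ does not occur in the optimal Nullstellensatz of Koll\'ar, \cite{Ko}, and Jelonek, \cite{Je}. We replace the term $(\mu+\mu_1)d^{c_\infty}D$ by
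\begin{equation}\label{beta}
\beta:=\min\big((\mu-c_\infty+1)d^{c_\infty},\ d^\mu\big)D,
\end{equation}
where $\beta=0$ if $c_\infty=-\infty$. We also replace the unspecified exponent $\mu+\mu_1$ by
\begin{equation}\label{ell}
\ell:=\begin{cases}\mu & \text{if $V$ is smooth or has rational singularities,}\\[2pt]
\mu\binom D2+1&\text{otherwise.}\end{cases}
\end{equation}
Throughout, Cohen-Macaulay refers to the local rings.

\begin{thm}\label{A}
Assume that $V$ is Cohen-Macaulay. There is a number $\mu'$, depending only on $V$, such that if
\begin{equation}\label{hyp}
|\Phi|\lesssim|F|^\ell,
\end{equation}
then formula \eqref{formula} below gives an explicit solution to \eqref{div} with
$$
\deg F_jQ_j\le\max\big(\deg\Phi+\beta+\mu',\ \rho_0\big).
$$
If $X$ is Cohen-Macaulay, one can take $\mu'=0$. If $V$ is smooth, one can take $\mu'=2D\big((N-n)D\big)^n$.
\end{thm}

For $V=\C^n$, $n\ge2$, we have $\rho_0\le d^\mu$. Thus $|\Phi|\lesssim|F|^\mu$ implies that there is a solution with
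$$
\deg F_jQ_j\le\deg\Phi+d^{\mu},
$$
instead of $\deg\Phi+\mu d^\mu$. In general $\beta\le d^\mu D$, and the degree $\deg\Phi+d^\mu D$ can be necessary for all $m\le n$ and all values of $d$, $D$ and $\deg\Phi$, see Example~\ref{ex1}. The quadratic growth of $\ell$ in $D$ is necessary as well, see Example~\ref{ex2}.

Without the Cohen-Macaulay assumption no such exponent can work, see Remark~\ref{mm}. We have the following result in that case.

\begin{thm}\label{B}
Let $V$ be reduced of pure dimension and let $\sigma=\max(1,\dim V_{sing})$. There are numbers $\mu_0$ and $\mu'$, depending only on $V$, such that if $|\Phi|\lesssim|F|^{\mu+\mu_0}$, then \eqref{div} has a solution with
$$
\deg F_jQ_j\le\max\big(\deg\Phi+\beta+\mu'd^{\min(c_\infty,\sigma)},\ \rho_0\big).
$$
In particular, if $n\ge2$, then $\deg F_jQ_j\le\deg\Phi+d^nD+O(d^{n-1})$.
\end{thm}

\begin{remark}
Theorem~\ref{B} improves on \eqref{aw} only when $c_\infty>\sigma$ and $d$ is large, and its solution is not given by one single integral. We do not know whether the factor $\mu-c_\infty+1$ in \eqref{beta} is needed when $c_\infty<\mu$.
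\end{remark}

\begin{remark}
The closest earlier result is due to Li, Meng, Su and Zhu, \cite{LMSZ}. They prove that $(\sqrt\J)^{d^\mu D}\subset\J$ for the sheaf $\J=(f_1,\ldots,f_m)$ when $X$ is Cohen-Macaulay. They also obtain the sharp estimate in \eqref{div} for $\Phi=1$ when $X$ is irreducible and arithmetically Cohen-Macaulay. Developing the strategy of \cite{Ko}, they cut by one divisor at a time and use the purity of the leading Ext sheaves. Our treatment of the components at infinity in Proposition~\ref{key} is that argument, expressed by currents. Applied to zeros in $V$, it would require $\Phi$ to vanish there to an order as large as $d^\mu D$. The main new point here is that \eqref{hyp} is enough, so that these zeros cost nothing. Moreover, we allow arbitrary singularities at infinity.

On $\C^n$, Amoroso, \cite{Am}, obtained the additive term $d^\mu+d$, for $d\ge3$, when $\Phi$ is the $3^\mu$-th power of an element of the ideal.
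\end{remark}

\begin{remark}
Huneke, \cite[Remark~4.14]{Hu}, asked for estimates of the Brian\c con-Skoda number in terms of invariants of the ring. The local exponent $\mu$ is known for rational singularities, and $\mu+1$ for Du Bois singularities, see \cite{MMRS} and the references there. For plane branches the number is computed in \cite{Sz}. We have not found a bound like \eqref{ell} in the literature. The use of Jacobians in this context goes back to \cite{LS}, and thresholds of singularities are used for related effective bounds in \cite{LP}.
\end{remark}

In Section~\ref{res} we construct a substitute for the structure form used in \cite{AN}. In Section~\ref{ch} we study Coleff-Herrera products of generic linear combinations of the $f_j$; they replace the Bochner-Martinelli type currents in \cite{AN,AW3}. The division formula is derived in Section~\ref{form}, and the theorems are proved in Section~\ref{proofs}. Section~\ref{hyper} treats hypersurfaces and contains the examples.

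\section{Residue currents on $X$}\label{res}

We use the pseudomeromorphic currents of \cite{AW2}, see also \cite[Section~2]{AS}. This class is closed under $\dbar$ and under multiplication by smooth forms. It obeys the \emph{dimension principle}: a pseudomeromorphic current of bidegree $(*,k)$ vanishes if it is supported on a variety of codimension larger than $k$.

Let $g$ be a holomorphic section of a Hermitian line bundle and put $\chi_\epsilon=\chi(|g|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$ and $1$ near $\infty$. If $\tau$ is pseudomeromorphic, then the limits
$$
\frac1g\tau:=\lim_{\epsilon\to0}\frac{\chi_\epsilon}{g}\tau,\qquad
\dbar\frac1g\w\tau:=\lim_{\epsilon\to0}\frac{\dbar\chi_\epsilon}{g}\w\tau
$$
exist and are pseudomeromorphic. These operations satisfy Leibniz' rule and commute, up to sign, with multiplication by smooth forms.

Let $A\subset\Pk^N$ be reduced of pure codimension $k$, with ideal sheaf $\J_A$. Suppose that $\tau$ is a pseudomeromorphic $(0,k)$-current supported on $A$ and that $g$ does not vanish identically on any component of $A$. Then the dimension principle gives
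\begin{equation}\label{sep}
g\frac1g\tau=\lim_{\epsilon\to0}\chi_\epsilon\tau=\tau.
\end{equation}
Let $\Bk_A$ be the sheaf of $\dbar$-closed pseudomeromorphic $(0,k)$-currents that are annihilated by $\J_A$; in particular $\Bk_\emptyset=0$. If $\gamma$ is in $\Bk_A$ and $\zeta$ are local coordinates, then $\gamma\w d\zeta_1\w\cdots\w d\zeta_N$ is the push-forward of a meromorphic top degree form on $A$ that is $\dbar$-closed as a principal value current. Such forms constitute the dualizing sheaf $\omega_A$. On a hypersurface it is generated by the Poincar\'e residue. See \cite{Ba}, \cite{HP} and \cite[Section~2]{AS}.

Put $p=N-n$. A minimal graded free resolution of $\C[z_0,\ldots,z_N]/J_X$ gives a locally free resolution $(E_\bullet,a)$ of $\Ok_X$, of length at most $N$, where $E_0=\Ok$ and
\begin{equation}\label{deg}
E_k=\bigoplus_i\Ok(-d^i_k),\qquad d^i_k\le k+\reg X-1.
\end{equation}
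We use the superstructure on $E=\oplus E_k$ from \cite{AW1}, so that $a$ and $\dbar$ anticommute, and we put $\nabla=a-\dbar$. By \cite{AW1} there are explicit pseudomeromorphic currents $U=\sum U_k$ and $R=\sum_{k\ge p}R_k$ such that
\begin{equation}\label{ur}
\nabla U=1-R,\qquad \J_XR=0.
\end{equation}
Here $U_k$ and $R_k$ take values in $E_k$ and have bidegrees $(0,k-1)$ and $(0,k)$.

\begin{df}
A homogeneous polynomial $h$ is \emph{admissible} if there are $E\otimes\Ok(\deg h)$-valued currents $U'$ and $\Gamma$, with bidegrees as for $U$ and $R$, such that
$$
\nabla U'=h-\Gamma
$$
and locally each entry of $\Gamma$ is a finite sum of smooth forms times sections of $\Bk_X$.
\end{df}

The admissible polynomials are the homogeneous elements of an ideal. By \eqref{ur} this ideal contains $J_X$.

\begin{lma}\label{adm}
If $h$ vanishes at all points where $X$ is not Cohen-Macaulay, then a power of $h$ is admissible. In particular, $1$ is admissible if $X$ is Cohen-Macaulay.
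\end{lma}

\begin{proof}
On the affine variety $\{z_ih\ne0\}\subset\Pk^N$ the cokernel of $E_{p+1}\to E_p$ is locally free. Hence the resolution splits algebraically there, from level $p$ on. We replace $h$ by a power and clear denominators. This gives holomorphic odd mappings $s_i\colon E_k\to E_{k+1}\otimes\Ok(\deg h)$ on $\{z_i\neq0\}$ such that
$$
P_i:=h-as_i-s_ia
$$
vanishes on $E_k$ for $k>p$. Since $P_i$ commutes with $\nabla$, the current $P_iR=P_iR_p$ is $\nabla$-closed. It takes values in $E_p$ only, so it is $\dbar$-closed. By \eqref{ur} its entries are in $\Bk_X$.

Let $\lambda_i$ be a partition of unity subordinate to the sets $\{z_i\ne0\}$, and put $s=\sum\lambda_is_i$. The operator
$$
P:=h-\nabla\circ s-s\circ\nabla=\sum\lambda_iP_i+\sum\dbar\lambda_i\w s_i
$$
has smooth coefficients and commutes with $\nabla$. On levels $k>p$ it raises the level by one, so $P^N$ vanishes there. Therefore
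$$
\Gamma:=P^{N+1}R=P^N\sum\lambda_iP_iR_p
$$
has the required form. Finally, $(h-P)\tau=\nabla(s\tau)$ if $\nabla\tau=0$. Thus $\nabla U'=h^{N+1}-\Gamma$, where $U'=h^{N+1}U+s\sum_{j=0}^Nh^{N-j}P^jR$.
\end{proof}

\begin{lma}\label{smooth}
If $V$ is smooth, then $z_0^{\mu'}$ is admissible for $\mu'=2D(pD)^n$.
\end{lma}

\begin{proof}
By Lemma~\ref{adm} we may assume that $p\ge1$ and $D\ge2$. Fix $x\in V$. The hypersurfaces of degree $D$ that are cones over $X$ cut out $X$ as a set, and as a scheme at the smooth point $x$, cf.\ \cite{Mu}. Hence there are forms $b_1,\ldots,b_p\in J_X$ of degree $D$ that define a complete intersection $X'$ equal to $X$ near $x$. By duality,
$$
\omega_X\simeq\mathcal{H}om\big(\Ok_X,\Ok_{X'}(pD-N-1)\big).
$$
The forms $dz_{i_1}\w\cdots\w dz_{i_n}$ on $\C^N$ define global sections of $\omega_X(n+1)$, and one of them is nonzero at $x$. It corresponds to a section of $\Ok_{X'}(pD-p)$, which extends to $\Pk^N$ since $X'$ is a complete intersection of positive dimension. We get a form $h$ of degree $pD-p$ such that $h(x)\neq0$ and $h\J_X\subset(b)$.

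Let $U^b$ and $R^b=R^b_p$ be the currents from \cite{AW1} associated with the Koszul resolution of $\Ok_{X'}$. Then $(b)R^b=0$, so the entry of $hR^b$ is in $\Bk_X$. If $c$ is a morphism from the Koszul complex to $E_\bullet$ that extends the identity on $\Ok$, then $\nabla(hcU^b)=h-c(hR^b)$. Thus $h$ is admissible.

Finitely many such $h_i$ have no common zero on $V$. By Jelonek's theorem, \cite{Je}, we have $1=\sum h_i(1,\cdot)Q_i$ on $V$ with $\deg Q_i\le2D(pD-p)^n\le\mu'-(pD-p)$. Hence $z_0^{\mu'}\in(h_i)+J_X$.
\end{proof}

\section{Coleff-Herrera products on $X$}\label{ch}

In this section and the next, $V$ is any reduced variety of pure dimension $n$.

\subsection{Successive intersections}
Let $X_0$ be the union of the components of $X$ on which $f=(f_1,\ldots,f_m)$ is not identically zero; we may assume that $X_0\neq\emptyset$. Take a projective resolution $\pi\colon Y\to X_0$ such that $\pi^*f=f^0f'$, where $f^0$ is a section of a line bundle and $f'$ is a non-vanishing tuple of sections of a line bundle $L$. We may assume that $\{f^0=0\}$ is contained in a simple normal crossings divisor, outside which $\pi$ is an isomorphism onto an open subset of $X_{reg}$.

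For each component $T$ of this divisor let $r_T=\ord_Tf^0$, and let $c_T$ be the codimension of $\pi(T)$ in $X$. Choose a dense Zariski open set $O_T\subset\pi(T)$ over which $T\to\pi(T)$ is smooth, and such that $O_T\subset V$ unless $\pi(T)\subset X_\infty$. For $x\in O_T$ the fiber $T_x$ has dimension $c_T-1$, and we put
$$
\delta_T=L^{c_T-1}\cdot T_x .
$$
Thus $\delta_T>0$ precisely when $(\pi,[f'])\colon T\to X\times\Pk^{m-1}$ is generically finite. We call $T$ \emph{essential} if $r_T\delta_T>0$. The essential $T$ correspond to the components of the exceptional divisor in the normalized blow-up of $(f)$. Their images $\pi(T)$ are therefore the distinguished varieties of positive codimension, and $c_T\le\mu$.

Let $g_1,\ldots,g_\nu$ be generic linear combinations of the $f_j$. Write $\pi^*g_k=f^0y_k$ and put
$$
Y_k=\{y_1=\cdots=y_k=0\},\qquad X_k=\pi(Y_k).
$$
By Bertini's theorem the divisors of the $y_k$ are smooth and have normal crossings together with the $T$. Moreover, every component of $T\cap Y_k$ meets $\pi^{-1}O_T$, and $Y_\nu=\emptyset$. Thus $Y_k\to X_k$ is birational, $X_k$ is empty or has pure codimension $k$ in $X$, and $g_{k}$ does not vanish identically on any component of $X_{k-1}$. By the projection formula,
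\begin{equation}\label{sv}
X_{k-1}\cdot\operatorname{div}g_k=X_k+C_k,\qquad
C_k=\sum_Tr_T\,\pi_*[T\cap Y_{k-1}]=:\sum_Sm_SS.
\end{equation}
This is the St\"uckrad-Vogel algorithm, \cite{SV}. The components $S$ of $C_k$ lie in $\{f=0\}$, whereas no component of $X_k$ does. Notice that $C_k=0$ unless $k\le\mu$. Let $\beta_k$ be the largest $m_S$ among the components $S\subset X_\infty$ of $C_k$, and let $\beta_k=0$ if there are none.

\begin{lma}\label{geo}
{\rm (i)} Let $x$ be a generic point on a component $S$ of $C_k$. Then $Y_{k-1}\cap\pi^{-1}(x)$ is finite and disjoint from $Y_k$. Each of its points lies on exactly one $T$, and this $T$ is essential.

{\rm (ii)} We have $\beta_1+\cdots+\beta_\nu\le\beta$.
\end{lma}

\begin{proof}
The set $Y_{k-1}\cap\pi^{-1}S$ lies in $Y_{k-1}\cap\{f^0=0\}$, which has dimension $n-k=\dim S$. The sets $Y_k\cap T$, the sets $Y_{k-1}\cap T\cap T'$ with $T\neq T'$, and the sets $(Y_{k-1}\cap T)\setminus\pi^{-1}O_T$ all have smaller dimension. Hence the fiber over $x$ is finite and avoids all these sets.

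If $T$ meets the fiber, then $r_T>0$ and $x\in O_T$. The finite set $T_x\cap Y_{k-1}$ is the common zero set on $T_x$ of the sections $y_1,\ldots,y_{k-1}$ of $L$. Then $c_T-1$ generic combinations of these sections also have a finite zero set, so $T_x\cap Y_{k-1}$ has at most $\delta_T$ points. In particular $\delta_T>0$, and (i) follows. Moreover,
\begin{equation}\label{ms}
m_S=\sum_Tr_T\,\#(T_x\cap Y_{k-1})\le\sum_{T:\ x\in O_T}r_T\delta_T.
\end{equation}

By \eqref{sv} we have $\deg X_k+\deg C_k=d\deg X_{k-1}$, and therefore
\begin{equation}\label{bez}
\sum_{k\le j}\beta_k\le\sum_{k\le j}\deg C_k\le d^jD.
\end{equation}
With $j=\mu$ this gives the bound $d^\mu D$. If $S\subset X_\infty$, then only essential $T$ with $\pi(T)\subset X_\infty$ contribute to \eqref{ms}. If there are no such $T$, all $\beta_k$ vanish. Otherwise each of them has $c_T\le c_\infty$ and contributes $r_T\delta_T\pi(T)$ to $C_{c_T}$. Hence, for every $k$,
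$$
\beta_k\le\sum_{j\le c_\infty}\deg C_j\le d^{c_\infty}D.
$$
We use this for $c_\infty<k\le\mu$, and \eqref{bez} for the remaining terms, and get the bound $(\mu-c_\infty+1)d^{c_\infty}D$.
\end{proof}

\subsection{Poles along essential divisors}

\begin{lma}\label{pole}
Let $T$ be essential, and let $\theta$ be a section of $\omega_X$ near a point of $\pi(T)\cap V$. Then $\ord_T\pi^*\theta\ge-(\ell-\mu)r_T$.
\end{lma}

\begin{proof}
If $V$ is smooth or has rational singularities, then $\pi^*\theta$ is holomorphic. Otherwise $D\ge2$. Put $r=r_T$ and $c=c_T$; we omit $\pi^*$ from the notation.

Since $\delta_T>0$, we can number the $F_j$ and the coordinates so that $\ord_TF_1=r$ and so that $F_2/F_1,\ldots,F_c/F_1,z_1,\ldots,z_{n-c}$ restrict to a transcendence basis of $\C(T)$. The form $dF_1\w\cdots\w dF_c\w dz_1\w\cdots\w dz_{n-c}$ is equal to
$$
F_1^{c-1}dF_1\w d(F_2/F_1)\w\cdots\w d(F_c/F_1)\w dz_1\w\cdots\w dz_{n-c},
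$$
so it has order exactly $cr-1$ along $T$. It is also a combination of the forms $dz_{i_1}\w\cdots\w dz_{i_n}$ with polynomial coefficients. Hence, if $t_1,\ldots,t_n$ are generic linear functions and $dt=dt_1\w\cdots\w dt_n$, then
\begin{equation}\label{disc}
A:=1+\ord_Tdt\le cr\le\mu r.
\end{equation}

Let $w$ be one more generic linear function. Then $(t,w)$ maps $V$ finitely and birationally onto a hypersurface $\{P(t,w)=0\}$, where $P$ is reduced, has degree $D$, and is monic of degree $D$ in $w$. Extend $\theta$ by zero near the other points of its fiber. Its push-forward is then $\dbar$-closed, so $\theta=u\,dt/P_w$, where $u$ is holomorphic and $P_w=\partial P/\partial w$.

The discriminant $\Delta(t)$ of $P$ is a nonzero polynomial of degree at most $D(D-1)$. Writing it as a product of differences of roots we see that $|\Delta|\lesssim|P_w|^2$. The log canonical threshold of a polynomial is at least the inverse of its degree, so $|\Delta|^{-2\lambda}$ is locally integrable in $\C^n$ for $\lambda<1/(D(D-1))$. Since $t$ is generically finite-to-one, $|\Delta|^{-2\lambda}|dt|^2$ is locally integrable on $\pi^{-1}V$. It follows that $\lambda\ord_T\Delta<A$ for these $\lambda$, and thus
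$$
\ord_TP_w\le\tfrac12\ord_T\Delta\le\tbinom D2A.
$$
In view of \eqref{disc},
$$
\ord_T\theta\ge A-1-\tbinom D2A\ge-1-\big(\tbinom D2-1\big)\mu r\ge-(\ell-\mu)r. \qedhere
$$
\end{proof}

\subsection{The products}
For a local section $\gamma$ of $\Bk_X$ we put
$$
\gamma_0=\gamma,\qquad\gamma_k=\dbar\frac1{g_k}\w\gamma_{k-1}.
$$

\begin{prop}\label{key}
Assume that \eqref{hyp} holds, and let $\phi$ be a homogenization of $\Phi$ of degree at least $\deg\Phi+\beta$. Then $\phi\gamma_k$ is a section of $\Bk_{X_k}$ for $0\le k\le\nu$. In particular $\phi\gamma_\nu=0$.
\end{prop}

\begin{proof}
Let $\phi_k$ be the homogenization of degree $\deg\Phi+\beta_1+\cdots+\beta_k$. By Lemma~\ref{geo}~(ii) it is enough to show that $\phi_k\gamma_k$ is in $\Bk_{X_k}$. By \eqref{hyp}, $\phi_0$ vanishes on the components of $X$ that are not in $X_0$. Hence $\phi_0\J_{X_0}\subset\J_X$, which settles the case $k=0$.

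Assume the statement for $k-1$, and consider
$$
\tau:=\phi_{k-1}\gamma_k=\dbar\Big(\frac1{g_k}\phi_{k-1}\gamma_{k-1}\Big).
$$
It is a $\dbar$-closed pseudomeromorphic $(0,p+k)$-current. In view of \eqref{sep} it is annihilated by $\I:=\J_{X_{k-1}}+(g_k)$. We must show that $\J_{X_k}$ annihilates $z_0^{\beta_k}\tau$. By the dimension principle it suffices to check this at generic points of each component of the cycle $X_k+C_k$ defined by $\I$. There are three cases.

Along a component of $X_k$ the multiplicity is one, so generically $\I=\J_{X_k}$.

Along a component $S\subset X_\infty$ of $C_k$, the local ring of $\Ok/\I$ is Artinian of length $m_S\le\beta_k$, and $z_0$ is in its maximal ideal. Thus $z_0^{\beta_k}\in\I$ at generic points of $S$.

Finally, let $x\in V$ be a generic point on a component $S\not\subset X_\infty$ of $C_k$. We claim that $\tau=0$ near $x$. We work in the affine coordinates $\zeta$ and let $\theta$ be the section of $\omega_X$ that corresponds to $\gamma\w d\zeta$. Let $\vartheta$ be the meromorphic form on $Y_{k-1}$ that is the Poincar\'e residue of
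$$
\pi^*\frac{\Phi\theta}{g_1\cdots g_k}=\frac{\pi^*(\Phi\theta)}{(f^0)^k}\,\frac1{y_1\cdots y_k},
$$
regarded as a principal value current. Then
\begin{equation}\label{push}
\frac1{g_k}\Phi\gamma_{k-1}\w d\zeta=\pm(2\pi i)^{k-1}\pi_*\vartheta.
\end{equation}
Indeed, both sides are supported on $X_{k-1}$. At a generic point of $X_{k-1}$ the variety $X$ is smooth, $\pi$ is an isomorphism, $g_k\neq0$, and $g_1,\ldots,g_{k-1}$ are part of a coordinate system on $X$. There \eqref{push} is Cauchy's formula. Both sides are the principal value extensions of their restrictions to such points: the left hand side by \eqref{sep}, and the right hand side by definition. So \eqref{push} holds.

Consider a point of $Y_{k-1}$ over $x$. By Lemma~\ref{geo}~(i), $y_k\neq0$ there, and the only possible pole of $\pi^*(\Phi\theta)/(f^0)^k$ through this point is an essential divisor $T$. By \eqref{hyp} and Lemma~\ref{pole}, the order along $T$ is at least
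$$
\ell r_T-(\ell-\mu)r_T-kr_T=(\mu-k)r_T\ge0.
$$
Hence $\vartheta$ is holomorphic near the whole fiber over $x$. Since $\pi$ is proper, \eqref{push} is $\dbar$-closed near $x$. This proves the claim.
\end{proof}

\section{The division formula}\label{form}

Let $G_\bullet$ be the tensor product of the Koszul complex of $g_1,\ldots,g_\nu$ and the resolution $E_\bullet$. Thus $G=\Lambda\big(\oplus_j\Ok(-d)e_j\big)\otimes E$, where the $e_j$ are odd basis elements. The differential is $\varphi=\delta_g+a$, where $\delta_g$ is contraction with $\sum g_je_j^*$. It contains $E_\bullet$ as a subcomplex, and we extend $\nabla$ as $\varphi-\dbar$.

We recall what we need from \cite[Propositions~4.1 and~4.4]{AG}, see also \cite[Section~2]{AN}. Forms and currents are taken in the variable $\zeta\in\Pk^N$, and $z$ is a parameter. Let $\delta_\eta$ be contraction with $2\pi i\sum z_j\partial/\partial\zeta_j$, let $\nabla_\eta=\delta_\eta-\dbar$, and let
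$$
\alpha=\frac{z\cdot\bar\zeta}{|\zeta|^2}-\dbar\frac{\bar\zeta\cdot d\zeta}{2\pi i|\zeta|^2}.
$$
For each homogeneous polynomial $\psi$ of degree $\rho$,
\begin{equation}\label{rep}
\psi(z)=\int_{\Pk^N}\alpha^{\rho+N}\psi.
\end{equation}
Here and below only the component of bidegree $(N,N)$ is integrated.

Suppose that every summand $\Ok(-j)$ of $G_k$, for $k\le N+1$, has $j\le\rho+N$. Then there is a Hefer morphism $H$ for $G_\bullet\otimes\Ok(\rho+N)$ up to level $N+1$. It consists of even smooth $\operatorname{Hom}(G_k,G_j)$-valued forms $H^j_k$, polynomial in $z$, such that
\begin{equation}\label{hefer}
H^0_0=\alpha^{\rho+N},\qquad\nabla_\eta H^0_k=H^0_{k-1}\varphi_k-\varphi_1(z)H^1_k.
\end{equation}
The $H^j_k$ are obtained, by an explicit substitution in each entry, from matrices $h^j_k$ of polynomial forms on $\C^{N+1}_w\times\C^{N+1}_z$. Here $h^j_j$ is the identity, and the other matrices are found recursively, entry by entry, from
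$$
\delta_{z-w}h^j_k=h^j_{k-1}\varphi_k(w)-\varphi_{j+1}(z)h^{j+1}_k,
$$
where $\delta_{z-w}$ is contraction with $2\pi i\sum(z_i-w_i)\partial/\partial w_i$. We choose the solution $0$ whenever the entry on the right is $0$. Since $E_\bullet$ is a subcomplex, induction over $k-j$ shows that $H^j_k$ then maps $E_k$ into $E_j$. We put $H^j=\sum_kH^j_k$.

The degree condition is fulfilled if $\rho\ge\rho_0$. Indeed, if $j\le\nu$ and $j+k\le N+1$, then by \eqref{deg},
$$
jd+d^i_k\le j(d-1)+N+\reg X\le\rho_0+N.
$$

\begin{thm}\label{C}
Let $V$ be reduced of pure dimension, and let $h$ be admissible with associated current $\Gamma$. Assume that \eqref{hyp} holds and that
$$
\rho\ge\max(\deg\Phi+\beta+\deg h,\ \rho_0).
$$
Let $\phi$ be the $(\rho-\deg h)$-homogenization of $\Phi$. Then
\begin{equation}\label{formula}
q_j(z)=e_j^*\int_{\Pk^N}H^1\sum_{k=1}^\nu\frac{e_k}{g_k}\w\dbar\frac{e_{k-1}}{g_{k-1}}\w\cdots\w\dbar\frac{e_1}{g_1}\w\Gamma\phi
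\end{equation}
are homogeneous polynomials of degree $\rho-d$, and $g_1q_1+\cdots+g_\nu q_\nu=h\phi$ on $X$.
\end{thm}

The integral in \eqref{formula} is the action on a smooth form of a current supported on $X$.

\begin{proof}
Put $v_0=\Gamma\phi$ and $v_k=\dbar(e_k/g_k)\w v_{k-1}$. By Proposition~\ref{key}, the entries of $v_k$ are locally sums of smooth forms times sections of $\Bk_{X_k}$. Hence $v_\nu=0$, and $g_k(1/g_k)v_{k-1}=v_{k-1}$ by \eqref{sep}. We have $\nabla v_0=0$, since $\Gamma=h-\nabla U'$. If $\nabla v_{k-1}=0$, then Leibniz' rule gives
$$
\nabla\Big(\frac{e_k}{g_k}\w v_{k-1}\Big)=v_{k-1}-v_k,
$$
and so $\nabla v_k=0$ as well. Summing over $k$ we find that
$$
W:=U'\phi+\sum_{k=1}^\nu\frac{e_k}{g_k}\w v_{k-1}
$$
satisfies $\nabla W=h\phi$. The component $W_k$ in $G_k$ has bidegree $(0,k-1)$, so only $k\le N+1$ occur, and
$$
\varphi_1W_1=h\phi,\qquad\varphi_{k+1}W_{k+1}=\dbar W_k.
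$$
Since $\delta_\eta W=0$, it follows from \eqref{hefer} that
$$
\nabla_\eta(H^0W)=\alpha^{\rho+N}h\phi-\varphi_1(z)H^1W.
$$
The $(N,N)$-component of the left hand side is $\dbar$-exact. By Stokes' theorem and \eqref{rep},
$$
h(z)\phi(z)=\varphi_1(z)\int_{\Pk^N}H^1W,
$$
where the integral is a holomorphic section of $G_1\otimes\Ok(\rho)$ over $\Pk^N_z$. For $z\in X$ the mapping $\varphi_1(z)$ vanishes on $E_1$ and sends $e_j$ to $g_j(z)$. Since $H^1U'$ takes values in $E_1$, the theorem follows.
\end{proof}

\section{Proofs of Theorems~\ref{A} and~\ref{B}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $V$ is Cohen-Macaulay, Lemma~\ref{adm} provides an admissible $h=z_0^{\mu'}$, and $\mu'=0$ will do if $X$ is Cohen-Macaulay. If $V$ is smooth, we can take $\mu'$ as in Lemma~\ref{smooth}. Apply Theorem~\ref{C} and write $g_j=\sum_ic_{ji}f_i$. Then $Q_i=\sum_jc_{ji}q_j(1,\cdot)$ solve \eqref{div}, and $\deg Q_i\le\rho-d$.
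\end{proof}

For Theorem~\ref{B} we first divide on a fixed infinitesimal neighborhood of $V_{sing}$. We then write the remainder as a combination of admissible polynomials. We use repeatedly that a fixed ideal with fixed generators has the following property: each element $\Psi$ can be expressed in the generators with terms of degree at most $\deg\Psi+C$.

The first lemma follows the pattern of the induction in \cite{Hu}; for a related result on non-reduced varieties, see \cite{An}. We write $F^I$ for monomials in $F_1,\ldots,F_m$.

\begin{lma}\label{thick}
Let $\sigma,k\ge1$, and let $\q$ be a polynomial ideal whose zero set has dimension at most $\sigma$. There are $K$ and $C$, independent of $F$, such that each $\Phi\in(F)^K+\q$ is congruent modulo $\q$ to a sum $\sum_{|I|=k}F^IQ_I$ with $\deg F^IQ_I\le\deg\Phi+Cd^\sigma$.
\end{lma}

\begin{proof}
This is trivial for the unit ideal. Otherwise choose a polynomial $\Theta$ such that $\p=\q:\Theta$ is prime. By Noetherian induction we may assume the lemma for $\q+(\Theta)$ and all $k$.

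Huneke's uniform Artin-Rees theorem, \cite[Theorem~4.12]{Hu}, gives a number $c$ such that $\mathfrak a^j\cap(\Theta)\subset\mathfrak a^{j-c}\Theta$ for all ideals $\mathfrak a$ in $\C[z_1,\ldots,z_N]/\q$ and all $j\ge c$. Let $\mu_1$ be the number in \eqref{aw} for the zero variety of $\p$, and put $k'=c+k(\sigma+\mu_1)$. Take $K\ge k'$ that works for $\q+(\Theta)$ and $k'$. Then
$$
\Phi\equiv\sum_{|I|=k'}F^IQ'_I+\Theta\Phi'\mod\q,
$$
where all terms have degree at most $\deg\Phi+Cd^\sigma$.

Since $\Theta\Phi'\in(F)^{k'}+\q$, we get $\Phi'\in(F)^{k(\sigma+\mu_1)}+\p$. We apply \eqref{aw} on the zero variety of $\p$ to the polynomials $F^I$, $|I|=k$, which have degree at most $kd$. It gives $\Phi'\equiv\sum_{|I|=k}F^IQ''_I$ modulo $\p$, with terms of degree at most $\deg\Phi'+Cd^\sigma$. (If the variety is a point, this is obvious, with $\mu_1=0$.) Since $\Theta\p\subset\q$ and $k'\ge k$, the lemma follows.
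\end{proof}

In view of Theorem~\ref{A} we may assume from now on that $X$ is singular. Fix a resolution $\varpi\colon\widetilde X\to X$ that is the blow-up of an ideal sheaf with zero set $X_{sing}$. For large $b$ this sheaf is generated by forms $h_i$ of degree $b$, and $\varpi^*h_i=sh_i'$, where $s$ defines the exceptional divisor and the $h_i'$ generate an ample line bundle $M$.

After replacing the $h_i$, $s$ and $M$ by high powers, we may assume that each $h_i$ is admissible, by Lemma~\ref{adm}, and that $h_i\,\varpi_*\Ok_{\widetilde X}\subset\Ok_X$. We write line bundles additively, and fix $r\ge2$ such that $(r-n-2)M-K_{\widetilde X}$ is ample. Let $\hat h_i=h_i(1,\cdot)$, let $I_V$ be the ideal of $V$, and put
\begin{equation}\label{q}
\q=I_V+(\hat h)^{2r}.
\end{equation}
The zero set of $\q$ is $V_{sing}$. The next lemma is a division of Skoda type, proved by the method of \cite{EL}.

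\begin{lma}\label{skoda}
There is a constant $C$, depending only on $V$, with the following property. If $\Psi\in\q$ and $|\Psi|\lesssim|F|^{2k+2n}$, then $\Psi=\sum\hat h_i\Psi_i$ on $V$, where $\deg\Psi_i\le\deg\Psi+C$ and $|\Psi_i|\lesssim|F|^k$.
\end{lma}

\begin{proof}
Let $\psi$ be the homogenization of $\Psi$ of degree $\delta=\deg\Psi+C$. If $C$ is large, then $\psi\in(h)^{2r}+J_X$ and $\delta\ge2rb$, and all sections of $\Ok_X(\delta-b)$ extend to $\Pk^N$. Thus $\varpi^*\psi=s^{2r}\psi'$, where $\psi'$ is a section of $B=2rM+\varpi^*\Ok(\delta-2rb)$.

We claim that $\psi'=\sum h'_ih'_ju_{ij}$ with global holomorphic $u_{ij}$ such that $|u_{ij}|^2/|\psi'|$ is locally integrable. On components of $\widetilde X$ where $\psi'\equiv0$ we take $u_{ij}=0$. On the others let $\I$ be the multiplier ideal of $\frac12\operatorname{div}\psi'$. It consists of the germs $u$ such that $|u|^2/|\psi'|$ is integrable, so it contains $\psi'$. For $j\le n+2$ the class $\frac12B-jM-K_{\widetilde X}$ is ample. By Nadel's theorem, \cite[Theorem~9.4.8]{La},
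$$
H^i\big(\widetilde X,\I\otimes(B-jM)\big)=0,\qquad i\ge1,\quad j\le n+2.
$$
The Koszul complex of the $h_i'$ is pointwise exact, so it remains exact when tensored by $\I$. Hence, for $j=0,1$, each global section of $\I\otimes(B-jM)$ is a combination of the $h'_i$ whose coefficients are global sections of $\I\otimes(B-(j+1)M)$. The claim follows.

Now $w_{ij}=s^{2r-2}u_{ij}$ are sections of $\varpi^*\Ok(\delta-2b)$, and $\psi=\sum h_ih_jw_{ij}$. Since $r\ge2$, also $|w_{ij}|^2/|\varpi^*\psi|$ is locally integrable. Thus $|w_{ij}|^2|F|^{-2(k+n)}$ is locally integrable over $V$. By Skoda's theorem, \cite[Theorem~9.6.21]{La}, $w_{ij}$ is in $(F)^k\Ok_{\widetilde X}$ there, so that $|w_{ij}|\lesssim|F|^k$. By the choice of the $h_j$, the sum $\sum_jh_jw_{ij}$ is a section of $\Ok_X(\delta-b)$. We let $\Psi_i$ be the dehomogenization of an extension of it to $\Pk^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
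Let $\mu_1$ be the number in \eqref{aw} for $V$. If $c_\infty\le\sigma$, the statement follows from \eqref{aw} as soon as $\mu_0\ge\mu_1$ and $\mu'\ge(n+\mu_1)D$.

Assume that $c_\infty>\sigma$. Put $\ell_0=n\binom D2+1$, so that $\ell_0\ge\ell$ for all $m$. Let $K$ be given by Lemma~\ref{thick} for the ideal \eqref{q} and $k=2\ell_0+2n$, and take $\mu_0\ge K(n+\mu_1)$. By \eqref{aw}, applied to the $F^I$ with $|I|=K$, we have $\Phi\in(F)^K+I_V$. Lemma~\ref{thick} now gives
$$
\Phi=\sum_{|I|=2\ell_0+2n}F^IQ_I+\Psi,\qquad\Psi\in\q,
$$
where all terms have degree at most $\deg\Phi+Cd^\sigma$. We may assume that $K\ge2\ell_0+2n$, and then $|\Psi|\lesssim|F|^{2\ell_0+2n}$. By Lemma~\ref{skoda}, $\Psi=\sum\hat h_i\Psi_i$ on $V$, where each $\Psi_i$ satisfies \eqref{hyp}. By Theorem~\ref{C}, each $\hat h_i\Psi_i$ is a combination of the $F_j$ on $V$ with terms of degree at most
$$
\max(\deg\Psi_i+b+\beta,\ \rho_0)\le\max(\deg\Phi+C'd^\sigma+\beta,\ \rho_0).
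$$
This proves the estimate. The last statement follows since $\sigma\le n-1$ when $n\ge2$.
\end{proof}

\begin{remark}\label{mm}
The number $\mu_0$ in Theorem~\ref{B} cannot be bounded by a polynomial in $D$ and $N$. Homogenizing the examples of Mayr and Meyer, \cite{MM}, with a variable $t$, we get the following for infinitely many $n$. There are forms $u$ and $P=(P_1,\ldots,P_s)$ on $\C^n$, with $s=O(n)$ and degrees bounded by a fixed $\delta$, such that the least $k$ with $t^ku\in(P)$ is finite and doubly exponential in $n$. Let
$$
V=\{y=0\}\cup\{y=P\}\subset\C^n\times\C^s_y .
$$
Then $D\le1+\delta^n$. The polynomials on $V$ are the pairs of polynomials on $\C^n$ whose difference is in $(P)$. Thus $\Phi=(0,t^ku)$ is a polynomial on $V$ with $|\Phi|\lesssim|t|^k$, but $\Phi\notin(t)$.
\end{remark}

\section{The hypersurface case}\label{hyper}

Let $X=\{a=0\}$ be a reduced hypersurface of degree $D$ in $\Pk^{n+1}$. Then $X$ is Cohen-Macaulay and $\reg X=D$. If $e_0$ is a basis element for $E_1=\Ok(-D)$, we can take
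$$
h=1,\qquad U'=\frac{e_0}{a},\qquad\Gamma=\dbar\frac{e_0}{a}.
$$
Thus $G_\bullet$ is the Koszul complex of $a,g_1,\ldots,g_\nu$, and \eqref{formula} only involves classical iterated Coleff-Herrera currents. If $m\le n$, then $\rho_0=(d-1)m+D\le d^mD$, so Theorem~\ref{A} gives
\begin{equation}\label{hypest}
\deg F_jQ_j\le\deg\Phi+d^mD.
\end{equation}

\begin{ex}\label{ex1}
A variant of the standard example for the Nullstellensatz, cf.\ \cite{Ko}, shows that \eqref{hypest} is optimal. Let $m\le n$ and consider the smooth hypersurface $V=\{x_mw^{D-1}=1\}$ in $\C^n_x\times\C_w$. The polynomials
$$
F_1=x_1^d,\qquad F_j=x_{j-1}w^{d-1}-x_j^d,\quad2\le j\le m,
$$
have no common zero on $V$, so $\Phi=w^s$ satisfies \eqref{hyp}. Consider the curve in $V$ given by $w=t$, $x_j=t^{1-Dd^{m-j}}$ for $j\le m$, and $x_j=0$ for $j>m$. On this curve $F_2=\cdots=F_m=0$ and $F_1=t^{d-Dd^m}$. Any solution to \eqref{div} therefore has $Q_1=t^{s+Dd^m-d}$ there. Letting $t\to\infty$ we see that $\deg F_1Q_1\ge\deg\Phi+d^mD$.
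\end{ex}

\begin{ex}\label{ex2}
Let $D=2k\ge4$ and let $V=\{(y-x^k)(y-x^k-y^k)=0\}\subset\C^2$. Take $F=x$ and $\Phi=(y-x^k)(1-y^{k-1})^k$. Then $\Phi=0$ on the first component and $\Phi=x^{k^2}$ on the second one, so $|\Phi|\le|F|^{D^2/4}$ on $V$. However, $\Phi$ is nonzero in $\Ok_{V,0}/(x)=\C[y]/(y^2)$, and so $\Phi\notin(F)$. Thus the exponent must exceed $D^2/4$, whereas $\ell=\binom D2+1<D^2/2$.
\end{ex}

\end{document}
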